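\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\large\bf A characterization of the superpotentials for which\\ the supersymmetric WKB rule is exact}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all analytic superpotentials $W$ for which the corrections to the supersymmetric WKB rule vanish. Besides the conventional shape invariant ones, they are the solutions of $W'=\phi(W)$ with $\phi$ a cubic polynomial. For the bounded solutions the rule gives every bound state energy exactly. Shape invariance is therefore not necessary for exactness, which answers a question of Khare and Varshni from 1989.
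\end{abstract}

\section{Introduction and main result}

Let $W$ be a real analytic function on an open interval $I$, independent of $\hbar$, with $W(0)=0$ and $a:=W'(0)>0$. Let $H$ be a self-adjoint realization of
$$-\hbar^2\frac{d^2}{dx^2}+W^2-\hbar W'$$
in $L^2(I)$. The supersymmetric WKB (SWKB) rule of Comtet, Bandrauk and Campbell \cite{CBC} approximates the eigenvalues of $H$ by the solutions $\mathcal E_n$ of
\begin{equation}\label{rule}
J(E):=\frac1\pi\int_{x_-}^{x_+}\sqrt{E-W(x)^2}\,dx=n\hbar,\qquad n=0,1,2,\dots,
\end{equation}
where $x_-\le0\le x_+$ are the nearest points with $W^2=E$. We call the rule \emph{exact} if there is an $E_*>0$ such that, for all small $\hbar$, the spectrum of $H$ below $E_*$ consists precisely of the $\mathcal E_n<E_*$.

The rule is exact for the conventional shape invariant superpotentials \cite{DKS,BM,GMRB}. These are the members of families $W(x,\nu)$, independent of $\hbar$, for which $W^2+\hbar W'$ at $\nu$ and $W^2-\hbar W'$ at $\nu+\hbar$ differ by a constant \cite{Gen}. Their complete list is in \cite{BGM}. Khare and Varshni \cite{KV} found that the rule fails for some other solvable potentials, and asked whether shape invariance is necessary for exactness (see also \cite{CKS}). Further failures were found in \cite{DN,NS}, and even for a shape invariant superpotential that depends on $\hbar$ \cite{BGR}. A recent survey is \cite{GBR}. The work closest to ours is that of Barclay and Maxwell \cite{BM}, who sorted the conventional superpotentials into two classes by a differential equation for $W$. To our knowledge, no exact example outside these classes was known, and neither was a converse theorem.

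We settle both points. In the statement, $\Pi_j(E)$ is the coefficient of $\hbar^j$ in the all-orders WKB correction to $J(E)$, defined in \eqref{Pi} below.

\begin{theorem}\label{main}
a) The following conditions are equivalent, and they hold whenever the SWKB rule is exact.
\begin{itemize}
\item[(i)] $\Pi_2=\Pi_4=\Pi_6=0$.
\item[(ii)] $\Pi_j=0$ for all $j\ge1$.
\item[(iii)] There are real constants $b,c,d$ such that, near $x=0$, one of the following holds:
\begin{align}
W'&=a+cW+bW^2+dW^3,\label{A}\\
W'&=a+bW^2+cW\sqrt{a+bW^2}.\label{B}
\end{align}
\end{itemize}
b) Let $W$ solve \eqref{A} with $d\neq0$, and let $I$ be its maximal interval. If $W$ is bounded, then $I=\mathbb R$ and, for every $\hbar>0$, rule \eqref{rule} gives exactly the eigenvalues of $H$ below the essential spectrum. If $W$ is unbounded, the rule is not exact for any self-adjoint realization.

\noindent c) A solution of \eqref{A} with $d\ne0$ is not a conventional shape invariant superpotential. Suppose moreover that it is bounded and that $H$ has an excited bound state. If $\psi_+$ is the ground state of the partner potential $W^2+\hbar W'$, then the partner superpotential $-\hbar\psi_+'/\psi_+$ solves no equation of the form \eqref{A} or \eqref{B}.
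\end{theorem}

Equation \eqref{A} with $d=0$ and equation \eqref{B} are the two classes of \cite{BM}. The cubic term is the only new possibility, and by c) no change of parameters makes the enlarged family shape invariant. An elementary example, up to a translation of $x$, is
\begin{equation}\label{example}
W(x)=\frac1{\sqrt{1+e^{-2x}}}-\gamma,\qquad 0<\gamma<1.
\end{equation}
Its bound state energies, and its SWKB levels, are the solutions of
$$\sqrt{(1+\gamma)^2-E}-\sqrt{(1-\gamma)^2-E}-2\sqrt{\gamma^2-E}=2n\hbar .$$
Hypergeometric solutions for potentials built from this square root are known \cite{LO,Ish}, and we do not claim their solvability as new.

The strategy for a) resembles that of Mesk and Zahaf \cite{MZ}, who characterized the ultraspherical, Hermite and Chebyshev polynomials by their generating function. They turn their hypothesis into convolution identities for the Taylor coefficients of an unknown series. They then let an integer index take non-integer values and obtain rigidity from a mismatch of singularities. Here $\Pi_4=0$ and $\Pi_6=0$ give two such identities, whose singular indices turn out to be different. To make non-integer indices occur, we show that the unknown series is algebraic and pass to its other branches.

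Section \ref{sec2} derives the identities and their consequences. Section \ref{sec3} proves Theorem \ref{main}, and Section \ref{sec4} comments on its scope.

\section{Preliminary results}\label{sec2}

We use $w=W(x)$ as a local coordinate and write $W'=\phi(W)$, so that $\phi(0)=a$ and $dx=dw/\phi$. On functions of $w$, a prime means $d/dw$. We put $\theta=w\,d/dw$, and $\Res$ denotes the coefficient of $w^{-1}$.

The Riccati equation
\begin{equation}\label{ric}
S^2+\hbar\,\frac{dS}{dx}=W^2-\hbar W'-E
\end{equation}
has a unique solution $S\in\mathbb C((w))[[E,\hbar]]$ that reduces to $-w$ at $E=\hbar=0$. Following Dunham \cite{Dun}, we consider the residue of $S\,dx$:
\begin{equation}\label{Pi}
\Pi(E,\hbar)=\Res\frac S\phi=\sum_{j\ge0}\Pi_j(E)\hbar^j .
\end{equation}
At $\hbar=0$ we have $S=-p$, where $p=w(1-E/w^2)^{1/2}$. Shrinking the contour onto $[-\sqrt E,\sqrt E]$ shows that $\Pi_0=J=E/(2a)+O(E^2)$.

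\begin{proposition}\label{p1}
If the SWKB rule is exact, then $\Pi_j=0$ for all $j\ge1$.
\end{proposition}

\begin{proof}
Let $\Phi=\int_0^xW$. Then $H(e^{-\Phi/\hbar}v)=\hbar e^{-\Phi/\hbar}(2Wv'-\hbar v'')$. On $\mathbb R[[x]]$ the operator $2W\,d/dx$ is triangular, with the distinct diagonal entries $0,2a,4a,\dots$. For each $n$ we can therefore solve $\hbar(2Wv'-\hbar v'')=E_n v$ order by order in $\hbar$, with
$$E_n(\hbar)=2an\hbar+O(\hbar^2),\qquad v=\sum_j v_j(x)\hbar^j,\qquad v_0=x^n+\cdots .$$
The series $-W+\hbar v'/v$ solves \eqref{ric} with $E=E_n(\hbar)$, and $v'/v$ has residue $n$ at $x=0$. By uniqueness,
\begin{equation}\label{quant}
\Pi(E_n(\hbar),\hbar)=n\hbar .
\end{equation}

Truncate $v$ and $E_n$ at a high order $M$ in $x$ and $\hbar$, and multiply $e^{-\Phi/\hbar}v$ by a cutoff equal to $1$ near $0$. The resulting function $\psi$ satisfies $\|\psi\|\ge C\hbar^{n/2+1/4}$ with $C>0$, and $\|(H-E_n)\psi\|=O(\hbar^{M/2})$. So the spectrum has a point within $O(\hbar^{(M-n-1)/2})$ of the truncated $E_n$. By exactness this point is $\mathcal E_n$. As $M$ is arbitrary, $E_n(\hbar)=J^{-1}(n\hbar)$ as formal series.

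By \eqref{quant}, the series $\Pi(J^{-1}(s),\hbar)-s$ vanishes on every line $s=n\hbar$. Each of its homogeneous components then vanishes identically, so $\Pi=J$.
\end{proof}

The corrections up to order $\hbar^6$ were first computed in \cite{ADKS}. We need them in a different form, which we derive in full.

\begin{proposition}\label{p2}
Put $u=\phi^2$, $X=\phi u''^2$, $T=\phi u'u''$, $Y=\phi u'^2$, $Z=\phi^5$, and
\begin{align*}
F[\phi]&=(\theta-1)(5\theta-4)\phi^3-36w^2\phi\phi'^2,\\
G[\phi]&=270w^4X-600(\theta-3)(w^3T)+15(\theta-3)(32-\theta)(w^2Y)\\
&\qquad+(\theta-1)(\theta-3)(35\theta^2-154\theta+48)Z .
\end{align*}
a) $\Pi_2=0$ if and only if the even part of $\phi$ is a polynomial of degree at most $2$.\\
b) $\Pi_4=0$ if and only if the even part of $F[\phi]$ is a polynomial of degree at most $6$.\\
c) $\Pi_6=0$ if and only if the even part of $G[\phi]$ is a polynomial of degree at most $10$.
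\end{proposition}

\begin{proof}
With $E=k^2$, the equation $H\psi=E\psi$ is equivalent to
\begin{equation}\label{sys}
\hbar\phi\,\frac{d\Psi}{dw}=M\Psi,\qquad
\Psi=\begin{pmatrix}\psi\\ \tilde\psi\end{pmatrix},\qquad
M=\begin{pmatrix}-w&k\\-k&w\end{pmatrix}.
\end{equation}
We make the standard passage to the eigenbasis of $M$. Define $\vartheta$ by $w=p\cosh\vartheta$ and $k=p\sinh\vartheta$, and put
$$D=\frac\phi p\,\frac d{dw},\qquad q=-\frac12D\vartheta=\frac{k\phi}{2p^3}.$$
Then
$$\Psi=\begin{pmatrix}\cosh\frac\vartheta2&\sinh\frac\vartheta2\\[2pt] \sinh\frac\vartheta2&\cosh\frac\vartheta2\end{pmatrix}\Xi
\qquad\text{gives}\qquad
\hbar D\Xi=\begin{pmatrix}-1&\hbar q\\ \hbar q&1\end{pmatrix}\Xi .$$
The ratio $\sigma=\Xi_2/\Xi_1$ obeys
\begin{equation}\label{sig}
2\sigma=\hbar\,(D\sigma-q+q\sigma^2).
\end{equation}
Let $\sigma=\sum_{j\ge1}\sigma_j\hbar^j$ be the formal solution. Computing $\hbar\psi^{-1}d\psi/dx$ and using uniqueness in \eqref{ric}, we get
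$$S=-p+\hbar pq\sigma+\hbar\frac d{dx}\log\Big(\cosh\frac\vartheta2+\sigma\sinh\frac\vartheta2\Big).$$
The argument of the logarithm is $1+O(k)$, so the last term contributes no residue. Writing $\langle f\rangle=\Res(fp/\phi)$, we have
\begin{equation}\label{corr}
\Pi-J=\hbar\langle q\sigma\rangle=\frac{\hbar k}2\Res\frac\sigma{p^2}.
\end{equation}
From \eqref{sig},
\begin{gather*}
\sigma_1=-\frac q2,\qquad\sigma_2=-\frac{Dq}4,\qquad\sigma_3=\frac{q^3-D^2q}8,\qquad\sigma_4=\frac{5q^2Dq-D^3q}{16},\\
\sigma_5=\frac{7q^2D^2q+11q(Dq)^2-2q^5-D^4q}{32}.
\end{gather*}
Since $\langle Df\rangle=0$, we may integrate by parts:
$$\Pi_2=-\frac{\langle q^2\rangle}2,\qquad
\Pi_4=\frac{\langle (Dq)^2+q^4\rangle}8,\qquad
\Pi_6=-\frac{\langle (D^2q)^2+10q^2(Dq)^2+2q^6\rangle}{32}.$$
Here
$$Dq=\frac k2\Big(\frac{u'}{2p^4}-\frac{3wu}{p^6}\Big),\qquad
D^2q=\frac{k\phi}{2p}\Big(\frac{u''}{2p^4}-\frac{5wu'+3u}{p^6}+\frac{18w^2u}{p^8}\Big).$$
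Using $\phi uu'=\frac25Z'$ and $\phi uu''=\frac25Z''-\frac32Y$, we obtain
\begin{align*}
\Pi_2&=-\frac E8\Res\frac\phi{p^5},\\
\Pi_4&=\frac E{32}\Res\Big[\frac{\phi\phi'^2}{p^7}-\frac{2w(\phi^3)'}{p^9}+\frac{(9w^2+\frac14E)\phi^3}{p^{11}}\Big],\\
\Pi_6&=-\frac E{128}\Res\Big[\frac X{4p^9}-\frac{5wT-\frac92Y+\frac65Z''}{p^{11}}
+\frac{(\frac58E-2w^2)Y+\frac{36}5w^2Z''+12wZ'+9Z}{p^{13}}\\
&\hspace{26mm}-\frac{(72w^2+3E)wZ'+108w^2Z}{p^{15}}+\frac{(324w^4+\frac{45}2Ew^2+\frac18E^2)Z}{p^{17}}\Big].
\end{align*}
By the binomial theorem,
\begin{equation}\label{binom}
\Res\frac{w^{2m}}{p^{2j+1}}=\frac{(1/2)_m}{(1/2)_j\,(m-j)!}\,E^{m-j}\qquad(m\ge j).
\end{equation}
The residue is zero for $0\le m<j$ and for odd powers of $w$. This proves a).

Write $f_\ell$ for the coefficient of $w^\ell$ in $f$, and let $\ell=2m$. For $m\ge3$, collect the terms in $E^{m-3}$ in the residue for $\Pi_4$, and divide by \eqref{binom} with $j=3$. The result is
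$$(\phi\phi'^2)_\ell+(\ell+1)\Big(-\frac{2(\ell+2)}7+\frac{\ell+3}7+\frac{\ell-6}{252}\Big)(\phi^3)_{\ell+2}=-\frac1{36}F[\phi]_{\ell+2},$$
which proves b).

For $m\ge4$, treat the terms in $E^{m-4}$ in the residue for $\Pi_6$ in the same way, with $j=4$. The result is
$$\tfrac14X_\ell-\tfrac59(\ell+1)T_{\ell+1}+(\ell+1)\,y\,Y_{\ell+2}+(\ell+1)(\ell+3)\,z\,Z_{\ell+4},$$
where
\begin{align*}
y&=\frac12+\frac{5(\ell-8)}{792}-\frac{2(\ell+3)}{99}=\frac{28-\ell}{72},\\
z&=-\frac{2(\ell+4)}{15}+\frac{36\ell^2+312\ell+717}{495}-\frac{36(2\ell+11)(\ell+5)+3(\ell+4)(\ell-8)}{1287}\\
&\quad+\frac{2592(\ell+5)(\ell+7)+180(\ell+5)(\ell-8)+(\ell-8)(\ell-10)}{154440}=\frac{35\ell^2+126\ell-8}{1080}.
\end{align*}
This equals $G[\phi]_{\ell+4}/1080$, which proves c).
\end{proof}

\begin{corollary}\label{c1}
If $W$ satisfies \eqref{A} or \eqref{B}, then $\Pi_j=0$ for all $j\ge1$.
\end{corollary}

\begin{proof}
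In case \eqref{A}, the ring $\mathbb C[w^{-1}][[k]]$ contains $q$ and is stable under $D$. By \eqref{sig} it contains every $\sigma_j$. Hence $\sigma/p^2$ involves only powers $w^{-i}$ with $i\ge2$, and \eqref{corr} vanishes.

In case \eqref{B}, put $s=\sqrt{a+bw^2}$ and $\mathcal C=\mathbb C[w^{-2}][[k]]$. We have $s^2\in w^2\mathcal C$, $\phi=s^2+cws$ and $\phi s'=bw(s+cw)$. It follows that $w^{-1}\mathcal C+sw^{-2}\mathcal C$ contains $q$, and is closed under $D$ and under products of three elements. So it contains every $\sigma_j$. Then $\sigma_j/p^2$ is the sum of an element of $w^{-3}\mathcal C$ and an even series, and neither has a residue.
\end{proof}

In Corollaries \ref{c2}--\ref{c5} we assume that $\Pi_2=\Pi_4=\Pi_6=0$. Since $\Pi_j$ is homogeneous in $\phi$, we may also assume that $a=1$. By Proposition \ref{p2}\,a),
$$\phi=g+\chi,\qquad g=1+bw^2,\qquad\chi=\chi_1w+\chi_3w^3+\cdots\ \text{ odd}.$$

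\begin{corollary}\label{c2}
There are $f,\tilde f\in w^2\mathbb C[w^2]$, with $\deg f\le6$, such that
\begin{gather}
10w^2g\chi\chi''-2w^2g\chi'^2-8w(1+2bw^2)\chi\chi'+(4+6bw^2)\chi^2=f,\label{I1}\\
K[\chi]+w^2K_2[\chi]+K_4[\chi]=\tilde f.\label{I2}
\end{gather}
Here $K,K_2,K_4$ are forms of degrees $2,2,4$ in $\chi,\theta\chi,\dots,\theta^4\chi$, with at most four $\theta$'s in each monomial. The coefficients of $K$ are constant, and those of $K_2$ and $K_4$ lie in $\mathbb C[w^2]$.

On a series $\sum\chi_nw^n$ with arbitrary rational exponents, the left side of \eqref{I1} and $K[\chi]$ are, respectively,
$$\sum_{m,n}\big(\alpha(m,n)+bw^2\beta(m,n)\big)\chi_m\chi_nw^{N}\qquad\text{and}\qquad\sum_{m,n}\kappa(m,n)\chi_m\chi_nw^{N},$$
where $N=m+n$ and
\begin{align*}
\alpha(m,n)&=(N-1)(5N-4)-12mn,\qquad\beta(m,n)=(N-2)(5N-3)-12mn,\\
\kappa(m,n)&=108mn(m-1)(n-1)-18(N-3)(7N-24)mn\\
&\qquad+(N-1)(N-3)(35N^2-154N+48).
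\end{align*}
\end{corollary}

\begin{proof}
The even parts of $\phi^3$ and $\phi\phi'^2$ are $g^3+3g\chi^2$ and $gg'^2+g\chi'^2+2g'\chi\chi'$. So the even part of $F[\phi]$ is $F[g]$, of degree at most $6$, plus three times the left side of \eqref{I1}.

Next, $G[\phi]$ is a form of degree five in $\phi,\dots,\theta^4\phi$, with constant coefficients and at most four $\theta$'s in each monomial. Its even part is $\frac12(G[g+\chi]+G[g-\chi])$, which has terms of degrees $0$, $2$ and $4$ in $\chi$. Let $10K[\chi]$ be the quadratic part of $G[1+\chi]$. This gives \eqref{I2}. For $\phi=1+\chi$, the quadratic parts of $X,T,Y,Z$ are $4\chi''^2$, $4\chi'\chi''$, $4\chi'^2$ and $10\chi^2$, which gives $\kappa$.

Finally, $f$ and $\tilde f$ vanish at $0$ because $\chi$ does.
\end{proof}

\begin{remark}\rm
The argument rests on the following values:
\begin{gather}
\alpha(n,1)=n(5n-11),\qquad\kappa(n,1)=5n(n-2)(7n^2-42n+47),\label{v1}\\
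\alpha(n,n)=2(n-2)(4n-1),\qquad\beta(n,n)=2(n-3)(4n-1),\label{v2}\\
\kappa(2,2)=120,\qquad\kappa(\tfrac14,\tfrac14)=-\tfrac{5067}{64}.\label{v3}
\end{gather}
When $\chi_1\ne0$, each of \eqref{I1} and \eqref{I2} is a recursion for $\chi_n$, with denominator $\alpha(n,1)$ or $\kappa(n,1)$. The first is singular at $n=11/5$ and the second is not. Likewise, $\alpha(n,n)$ and $\kappa(n,n)$ have no common zero.
\end{remark}

\begin{corollary}\label{c3}
If $\chi_1=0$, then $\chi=\chi_3w^3$.
\end{corollary}

\begin{proof}
Otherwise let $n\ge5$ be the least index with $\chi_n\ne0$. If $\chi_3=0$, the coefficient of $w^{2n}$ in \eqref{I1} is $\alpha(n,n)\chi_n^2\ne0$. If $\chi_3\ne0$, then, since $\beta(3,3)=0$, the coefficient of $w^{n+3}$ is
$$2\alpha(n,3)\chi_3\chi_n=2(5n^2-15n+22)\chi_3\chi_n\ne0.$$
Both contradict $\deg f\le6$.
\end{proof}

\begin{corollary}\label{c4}
The function $\chi$ is algebraic over $\mathbb C(w)$.
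\end{corollary}

\begin{proof}
Suppose not. Then $\xi=\chi^2$ and $\zeta=w^2/\chi^2$ are algebraically independent over $\mathbb C$. Let $\mathcal O\subset\mathbb C((w))$ be the localization of $\mathbb C[\xi,\zeta]$ at the ideal $(\xi,\zeta)$, and let $\mathfrak m$ be its maximal ideal. Note that $w^2=\xi\zeta\in\mathfrak m$, so $g$ is a unit.

Put $\rho=\theta\chi/\chi$. Dividing \eqref{I1} by $\chi^2$ gives the last of the relations
$$\theta\xi=2\rho\xi,\qquad\theta\zeta=2(1-\rho)\zeta,\qquad
10g\,\theta\rho=\zeta\frac f{w^2}-\alpha(\rho,\rho)-bw^2\beta(\rho,\rho).$$
Hence $\mathcal B=\mathcal O[\rho]$ and its ideal $\mathfrak m\mathcal B$ are stable under $\theta$. Modulo $\mathfrak m\mathcal B$ we have $\theta\rho\equiv r(\rho)$, where $r(t)=-\frac15(t-2)(4t-1)$.

By induction, $\theta^j\chi/\chi$ is a polynomial in $\rho$ over $\mathcal O$ of degree at most $j$. Reducing its coefficients modulo $\mathfrak m$ gives the polynomial $B_j(t)$ defined by
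$$B_0=1,\qquad B_{j+1}=rB_j'+tB_j .$$
The coefficients of $t^j$ in $B_j$, for $j=0,\dots,4$, are $1,1,\frac15,-\frac3{25},\frac{21}{125}$. At a root $n$ of $r$ we have $B_j(n)=n^j$.

Now divide \eqref{I2} by $\chi^2$. We obtain an equation for $\rho$ over $\mathcal O$ of degree at most four. Its reduction $Q(t)$ modulo $\mathfrak m$ is obtained from $K$ by substituting $B_j$ for $\theta^j\chi$. By the formula for $\kappa$, the terms of $K$ with four $\theta$'s are
$$70\,\chi\,\theta^4\chi+28\,\theta\chi\,\theta^3\chi+66\,(\theta^2\chi)^2 .$$
So the coefficient of $t^4$ in $Q$ is $(294-84+66)/25\ne0$, and $\rho$ is integral over $\mathcal O$. By Nakayama's lemma, $\mathcal B/\mathfrak m\mathcal B\ne0$. Therefore $\mathcal B/\mathfrak m\mathcal B=\mathbb C[t]/(Q_0)$ for a nonconstant divisor $Q_0$ of $Q$.

The derivation $r\,d/dt$ preserves the ideal $(Q_0)$, so $Q_0$ divides $rQ_0'$. Any root $n$ of $Q_0$ is thus a root of $r$, that is, $n=2$ or $n=\frac14$. But then $0=Q(n)=\kappa(n,n)$, contrary to \eqref{v3}.
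\end{proof}

\begin{corollary}\label{c5}
If $\chi_1\ne0$, then $\chi^2$ is a rational function of $w$.
\end{corollary}

\begin{proof}
Let $\eta=\sum\eta_nw^n$ be any conjugate of $\chi$ over $\mathbb C(w)$, written as a Puiseux series at $0$. It satisfies \eqref{I1} and \eqref{I2} with the same $f$ and $\tilde f$, and $f=-6\chi_1^2w^2+O(w^4)$.

The least exponent $n$ of $\eta$ cannot exceed $1$, because $f$ has a term in $w^2$. If $n<1$, then \eqref{I1} forces $\alpha(n,n)=0$, so $n=\frac14$. The left side of \eqref{I2} then begins with $\kappa(\frac14,\frac14)\eta_{1/4}^2w^{1/2}\ne0$, which is impossible. So the least exponent is $1$, and $\eta_1=\pm\chi_1$.

Suppose that some exponent of $\eta$ is not an odd integer, and let $n>1$ be the least such. Then $n+1$ is not an even integer, so the coefficients of $w^{n+1}$ in \eqref{I1} and \eqref{I2} vanish. These coefficients are $2\eta_1\eta_n\alpha(n,1)$ and $2\eta_1\eta_n\kappa(n,1)$, which cannot both vanish by \eqref{v1}.

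Thus $\eta$ is an odd power series. As $\alpha(n,1)\ne0$ for odd $n\ge3$, equation \eqref{I1} determines $\eta$ from $\eta_1$. Hence $\eta=\pm\chi$ for every conjugate, and $\chi^2\in\mathbb C(w)$.
\end{proof}

We now turn to the actual spectrum in the cubic case.

\begin{proposition}\label{p3}
Let $\phi=a+cw+bw^2+dw^3$ with $d\ne0$. Let $E_*$ be the least square of a real root of $\phi$, and let $0<E=k^2<E_*$. Let $R$ be the polynomial of degree at most $2$ that interpolates $p$ at the roots of $\phi$, counted with multiplicity.\\
a) $J(E)$ is the sum of the residues of $p/\phi$ at the roots of $\phi$, and the coefficient of $w^2$ in $R$ is $dJ(E)$.\\
b) If $J(E)=n\hbar$ with $n\ge1$, then \eqref{sys} has a nonzero solution
\begin{equation}\label{sol}
\Psi=\exp\Big(-\frac1\hbar\int\frac R\phi\,dw\Big)P(w),
\end{equation}
where $P=(P_1,P_2)^T$ is a polynomial vector of degree at most $n$.\\
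c) If $n=1$, then $\tilde\psi$ has a finite nonzero limit at $w=\infty$, and $P_2$ has degree one. Its root is not a root of $P_1$ or of $\phi$.
\end{proposition}

\begin{proof}
a) The function $p$ is holomorphic off $[-k,k]$, and $p/\phi=O(w^{-2})$ at infinity. Now $J$ is the integral of $-p\,dw/(2\pi i\phi)$ around $[-k,k]$, so the residue theorem gives the first claim. The residues of $R/\phi$ are the same, which gives the second.

b) We need a nonzero $P$ in the kernel of $LP=\hbar\phi P'-(R+M)P$. By a), the terms in $w^{n+2}$ cancel. So $L$ maps vectors of degree at most $n$, a space of dimension $2n+2$, to vectors of degree at most $n+1$, a space of dimension $2n+4$. Moreover
$$(R+w,\,-k)\,(R+M)=(R^2-w^2+E,\;0)\equiv0\pmod\phi .$$
Hence every $V=LP$ satisfies $kV_2\equiv(R+w)V_1\pmod\phi$. Since $n+1\ge2$, these are three independent linear conditions. So $L$ has rank at most $2n+1$, and its kernel is nonzero.

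c) Infinity is an ordinary point of \eqref{sys}, and the exponential factor in \eqref{sol} behaves there like a nonzero multiple of $1/w$. If $\tilde\psi(\infty)=0$, then $d\tilde\psi/dw=(w\tilde\psi-k\psi)/(\hbar\phi)=O(w^{-3})$. This gives $\tilde\psi=O(w^{-2})$, hence $P_2=0$, and then $\Psi=0$. So $\tilde\psi(\infty)\ne0$ and $\deg P_2=1$.

Let $w_*$ be the root of $P_2$. If $P_1(w_*)=0$, then $\Psi$ has a constant direction. This is impossible, because $M$ has no eigenvector independent of $w$. Finally, if $\phi(w_*)=0$, then $(R+M)P=0$ at $w_*$, and the second row gives $P_1(w_*)=0$.
\end{proof}

\begin{remark}\label{conv}\rm
For $d=0$, equation \eqref{A} has the harmonic, Morse, Coulomb, Rosen--Morse and Eckart superpotentials as its solutions. For \eqref{B} with $b\ne0$, put $s=\sqrt{a+bW^2}$, $U=bW+cs$ and $V=s+cW$. Then
$$U'=bV^2=U^2+a(b-c^2).$$
We have $W=(U-cV)/(b-c^2)$ if $b\ne c^2$, and $W=(V-a/V)/(2c)$ if $b=c^2$. This yields the Scarf, P\"oschl--Teller and radial oscillator superpotentials. Together these make up the list in \cite{BGM}, and all of them are meromorphic on $\mathbb C$.
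\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec3}

\noindent\textbf{The proof of a)}

Exactness implies (ii) by Proposition \ref{p1}. Clearly (ii) implies (i), and (iii) implies (ii) by Corollary \ref{c1}. It remains to derive (iii) from (i), and we may take $a=1$. If $\chi_1=0$, Corollary \ref{c3} gives \eqref{A}. So let $\chi_1\ne0$. Then $\chi^2$ is an even rational function by Corollary \ref{c5}.

Let $w_0\ne0$ be a zero or a pole of $\chi^2$, so that $\chi\sim C(w-w_0)^\lambda$ with $2\lambda$ a nonzero integer. The left side of \eqref{I1} begins with a nonzero multiple of
$$\lambda(4\lambda-5)(w-w_0)^{2\lambda-2}\ \text{ if }g(w_0)\ne0,\qquad
\lambda(4\lambda-7)(w-w_0)^{2\lambda-1}\ \text{ if }g(w_0)=0 .$$
Neither coefficient vanishes, and $f$ has no pole. Hence $\chi^2$ is a polynomial, and its simple zeros are zeros of $g$.

Let $2n$ be the degree of $\chi^2$, and suppose that $n\ge4$. By \eqref{v2}, the left side of \eqref{I1} has degree $2n+2$ if $b\ne0$, and degree $2n$ if $b=0$. This contradicts $\deg f\le6$. Therefore
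$$\chi^2=\chi_1^2w^2h(w^2),\qquad h(0)=1,\qquad\deg h\le2,$$
and every simple root of $h(z)$ is a root of $1+bz$. So either $h=1+bz$, which gives \eqref{B}, or $h$ is the square of a polynomial of degree at most one, which gives \eqref{A}.

\medskip
\noindent\textbf{The proof of b)}

\medskip
\textbf{\textit{Case 1:}} $W$ is bounded and $\phi$ has simple roots.

Here $W$ increases on $\mathbb R$ from a root $w_1<0$ to a root $w_2>0$, and the third root $w_3$ is real and lies outside $[w_1,w_2]$. The operator $H$ is nonnegative, and its essential spectrum begins at $E_*=\min(w_1^2,w_2^2)$. For $0<E<E_*$ put
$$\mu_i=\frac{\sqrt{w_i^2-E}}{\hbar\,|\phi'(w_i)|}>0 .$$
The quotient $p(w_i)/\phi'(w_i)$ is negative for $i=1,2$ and positive for $i=3$. So Proposition \ref{p3}\,a) gives
\begin{equation}\label{action}
J(E)=\hbar(\mu_3-\mu_1-\mu_2).
\end{equation}

The level $\mathcal E_0=0$ is an eigenvalue, with eigenfunction $e^{-\Phi/\hbar}$. For $n\ge1$ and $\mathcal E_n<E_*$, take the first component of \eqref{sol}. It is nonzero, and it decays exponentially at both ends because $R(w_1)<0<R(w_2)$. So $\mathcal E_n$ is an eigenvalue.

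Conversely, let $E\in(0,E_*)$ be an eigenvalue, and let $\Psi$ be the corresponding solution of \eqref{sys}. The system is Fuchsian, with exponents $\pm\mu_i$ at $w_i$ and no other singular point on the sphere. The eigenvectors of $M(w_i)$ have nonzero first components. Square integrability of $\psi$ therefore forces $\Psi$ to be the solution with exponent $+\mu_i$ at $w_i$, for $i=1,2$.

Loops around $w_1$ and $w_2$ generate the monodromy group, so the line $\mathbb C\Psi$ is invariant. At $w_3$, then, $\Psi$ is $(w-w_3)^{\pm\mu_3}$ times a holomorphic vector. Hence
$$\Psi=(w-w_1)^{\mu_1}(w-w_2)^{\mu_2}(w-w_3)^{\pm\mu_3}P(w)$$
with $P$ a polynomial vector. As $\Psi(\infty)$ is finite and nonzero, $\deg P+\mu_1+\mu_2\pm\mu_3=0$. The sign must be minus, and \eqref{action} gives $J(E)=\hbar\deg P$. So $E$ is an SWKB level.

\medskip
\textbf{\textit{Case 2:}} $W$ is bounded and $w_3$ coincides with $w_1$ or $w_2$.

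The levels $\mathcal E_n<E_*$ are eigenvalues, as in Case 1. For the converse, move $w_3$ outward by $\epsilon$, and let $W_\epsilon$ be the new superpotential. The $W_\epsilon$ are monotone, have the same limits at $\pm\infty$ as $W$, and tend to $W$ pointwise. So they converge uniformly, and by \eqref{A} so do their derivatives and the potentials. Every eigenvalue of $H$ below $E_*$ is thus a limit of eigenvalues from Case 1. Since the integral $J$ depends continuously on $(\epsilon,E)$, this eigenvalue satisfies \eqref{rule}.

\medskip
\textbf{\textit{Case 3:}} $W$ is unbounded.

Replacing $W(x)$ by $-W(-x)$ if necessary, we may assume that $d>0$. Then $\phi$ has a negative root and no positive root. So $I=(-\infty,x_*)$ with $x_*$ finite, and $W\to+\infty$ at $x_*$. Since $\int^\infty w\,dw/\phi$ converges, $\psi_0=e^{-\Phi/\hbar}$ has a nonzero limit at $x_*$.

If the rule were exact, $0$ and $\mathcal E_1=k^2$ would be eigenvalues for small $\hbar$. At each of these energies, only one solution up to a factor is square integrable at $-\infty$. The eigenfunctions would therefore be $\psi_0$ and the first component $\psi$ of \eqref{sol} with $n=1$, and they would be orthogonal. But \eqref{sys} gives $\hbar\,d(\psi_0\tilde\psi)/dx=-k\psi_0\psi$. By Proposition \ref{p3}\,c),
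$$k\int_I\psi_0\psi\,dx=-\hbar\,\psi_0(x_*)\,\tilde\psi(x_*)\ne0,$$
a contradiction.

\medskip
\noindent\textbf{The proof of c)}

For $d\ne0$, the integral $x=\int dw/\phi$ converges at $w=\infty$, where $x-x_*\sim-1/(2dw^2)$. So the analytic continuation of $W$ has a square root branch point. By Remark \ref{conv}, $W$ is not conventional.

Now let $W$ be bounded, with $\mathcal E_1=k^2<E_*$. The partner has the eigenvalues of $H$ other than $0$. Its ground state is thus the component $\tilde\psi$ of \eqref{sol} with $n=1$. By \eqref{sys}, its superpotential is
$$W_1=-W+k\,\frac{P_1(W)}{P_2(W)} .$$
By Proposition \ref{p3}\,c), the continuation of $W_1$ has a square root branch point where $W=\infty$, and a pole where $W=w_*$. The branch point excludes \eqref{B}, and \eqref{A} with $d=0$, by Remark \ref{conv}. The pole excludes \eqref{A} with $d\ne0$, since at a pole of order $m$ we would need $m+1=3m$.
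\hfill$\blacksquare$

\section{Concluding remarks}\label{sec4}

The answer to the question of \cite{KV} is negative, as \eqref{example} shows, and the only exceptions are solutions of the cubic equation \eqref{A}. All of them have branch points in the complex plane. So the answer becomes positive for superpotentials that are meromorphic on $\mathbb C$, such as rational functions of $x$ or of $e^x$: for these, exactness implies conventional shape invariance. The unbounded solutions of \eqref{A} with $d\ne0$ show also that every correction $\Pi_j$ can vanish while the rule is not exact.

The necessity in Theorem \ref{main}\,a) uses exactness for all small $\hbar$. Equivalently, it uses exactness at fixed $\hbar$ for all large multiples of $W$. We make no claim about coincidences at a single value of $\hbar$, or about superpotentials that depend on $\hbar$. Broken supersymmetry, where $n$ is replaced by $n+\frac12$ and the two turning points have the same value of $W$, is not treated here either. It would be interesting to know whether the same comparison of singular indices decides that case.

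\begin{thebibliography}{99}

\bibitem{ADKS} R. Adhikari, R. Dutt, A. Khare and U. P. Sukhatme, Higher-order WKB approximations in supersymmetric quantum mechanics, Phys. Rev. A 38 (1988) 1679.

\bibitem{BM} D. T. Barclay and C. J. Maxwell, Shape invariance and the SWKB series, Phys. Lett. A 157 (1991) 357.

\bibitem{BGM} J. Bougie, A. Gangopadhyaya and J. V. Mallow, Generation of a complete set of additive shape-invariant potentials from an Euler equation, Phys. Rev. Lett. 105 (2010) 210402; arXiv:1008.2035.

\bibitem{BGR} J. Bougie, A. Gangopadhyaya and C. Rasinariu, The supersymmetric WKB formalism is not exact for all additive shape invariant potentials, J. Phys. A 51 (2018) 375202.

\bibitem{CBC} A. Comtet, A. D. Bandrauk and D. K. Campbell, Exactness of semiclassical bound state energies for supersymmetric quantum mechanics, Phys. Lett. B 150 (1985) 159.

\bibitem{CKS} F. Cooper, A. Khare and U. Sukhatme, Supersymmetry and quantum mechanics, Phys. Rep. 251 (1995) 267.

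\bibitem{DN} D. DeLaney and M. M. Nieto, Susy-WKB is neither exact nor never worse than WKB for all solvable potentials, Phys. Lett. B 247 (1990) 301.

\bibitem{Dun} J. L. Dunham, The Wentzel--Brillouin--Kramers method of solving the wave equation, Phys. Rev. 41 (1932) 713.

\bibitem{DKS} R. Dutt, A. Khare and U. P. Sukhatme, Exactness of supersymmetric WKB spectra for shape-invariant potentials, Phys. Lett. B 181 (1986) 295.

\bibitem{GBR} A. Gangopadhyaya, J. Bougie and C. Rasinariu, Recent advances in semiclassical methods inspired by supersymmetric quantum mechanics, arXiv:2408.15424.

\bibitem{GMRB} A. Gangopadhyaya, J. V. Mallow, C. Rasinariu and J. Bougie, Exactness of SWKB for shape invariant potentials, Phys. Lett. A 384 (2020) 126722.

\bibitem{Gen} L. E. Gendenshtein, Derivation of exact spectra of the Schr\"odinger equation by means of supersymmetry, JETP Lett. 38 (1983) 356.

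\bibitem{Ish} A. M. Ishkhanyan, The third exactly solvable hypergeometric quantum-mechanical potential, EPL 115 (2016) 20002.

\bibitem{KV} A. Khare and Y. P. Varshni, Is shape invariance also necessary for lowest order supersymmetric WKB to be exact?, Phys. Lett. A 142 (1989) 1.

\bibitem{LO} A. L\'opez-Ortega, A conditionally exactly solvable generalization of the potential step, arXiv preprint (2015).

\bibitem{MZ} M. Mesk and M. B. Zahaf, A new characterization of ultraspherical, Hermite, and Chebyshev polynomials of the first kind, arXiv:1605.05181.

\bibitem{NS} Y. Nasuda and N. Sawado, Numerical study of the SWKB condition of novel classes of exactly solvable systems, Mod. Phys. Lett. A 36 (2021) 2150025.

\end{thebibliography}

\end{document}
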